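\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\mathop{\rm sign}}

\title{\bf Classical Vacua of $A_r^{(1)}$ Affine Toda Field Theory
on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the ground states of real coupling $A_r^{(1)}$ Toda field theory on
the half-line for all $r\geq2$ and all $2^{r+1}$ integrable boundary
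conditions labelled by signs. We classify the static solutions of finite
energy. Each contains at most one pair of conjugate solitons, and one exists
exactly when the signs are constant or the minus signs form evenly spaced
adjacent pairs. A sharp lower bound for the energy shows that every such
solution is a global minimum. For all other signs the infimum of the energy
is attained by a solution that is singular at the boundary, at non-adjacent
nodes of the Dynkin diagram. This proves a conjecture of Bowcock and Perkins
on multi-soliton backgrounds and extends their existence result for vacua
from $r\leq5$ to every rank.
\end{abstract}

\section{Introduction}

Integrable boundary conditions for affine Toda field theory were found by
Corrigan, Dorey, Rietdijk and Sasaki \cite{CDRS} and classified by Bowcock,
Corrigan, Dorey and Rietdijk \cite{BCDR}. For $A_r^{(1)}$ with $r\geq2$ the
boundary potential either vanishes or is fixed up to a sign at each of the
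$h=r+1$ nodes of the affine Dynkin diagram. Reflection amplitudes and
boundary bound states are computed by expanding around a classical vacuum, so
the vacuum has to be found first. The zero field satisfies the boundary
condition only if all the signs agree, and in the presence of a minus sign the
energy is no longer a sum of convex terms.

Bowcock \cite{Bo} constructed static solutions from analytically continued
solitons. He obtained one family for each set of conjugate soliton pairs, but
for two or more pairs it was not known whether the solutions are free of
singularities in the physical region. Delius \cite{De} raised the question of
which boundary conditions have a vacuum at all. Fateev and Onofri \cite{FO}
studied vacuum solutions for particular boundary conditions and more general
root systems.

The closest work to ours is that of Bowcock and Perkins \cite{BP}. They argued
that the energy is bounded below, and observed that one has to admit solutions
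whose tau functions vanish at the boundary at non-adjacent nodes. With the
help of numerical computations they listed the vacua for $r\leq5$. For $r=4,5$
their list includes isolated solutions which they called exceptional. They
left two statements without proof. The first is the conjecture that the
solutions of \cite{Bo} with more than one soliton pair are never admissible
\cite[\S4.4]{BP}. The second is the expectation that, once exceptional
solutions are included, every boundary condition has a vacuum in every rank
\cite[\S4.5]{BP}.

We prove both statements. We also show that there are no regular static
solutions besides the zero field and the solutions with one soliton pair (or
one self-conjugate soliton), and that each of these is a global minimum of the
energy. The last fact follows from the inequality
$$
E\ \geq\ 2h\Big(1-2\sin\frac{\pi k}{h}\Big),
$$
which holds whenever the number of minus signs is even. Here $k$ is an integer
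read off from the signs. The inequality is sharp for every $k$.

The proofs rest on two deformation arguments. The boundary condition says that
the Toda Lax operator factorizes, and the opposite product is a Volterra
operator; this is the transformation of Kac--van Moerbeke and Moser
\cite{KM}, \cite{Mo}. It places every regular solution on a torus of
solutions. On this torus the boundary values of the tau functions are perfect
squares, as in the reduction from KP to BKP \cite{JM}. We show that if one
point of the torus is admissible then all are, whereas a torus of dimension at
least two always has an inadmissible point. For the inequality we use the
square roots of the boundary tau functions as coordinates. The energy
functionals of different boundary conditions then join into one smooth
function, and a vector field built from two conservation laws moves a singular
minimum to a regular one.

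Our results concern type $A$ only. For the exceptional vacua we prove
existence and determine the boundary conditions for which they occur. We do
not prove their uniqueness or find their energies in closed form.

The paper has two parts. Part I sets up the problem and states Theorems
\ref{tetori}--\ref{teexist}. Part II contains their proofs.

\section{Part I: Results}

\subsection{The boundary problem}

Let $h=r+1\geq3$. Nodes are labelled by $j\in\ZZ/h\ZZ$, and
$(\Delta a)_j=a_{j+1}-2a_j+a_{j-1}$. The field $\phi$ takes values in
$\mathfrak{h}=\{\phi\in\RR^h:\sum\phi_j=0\}$. We put
$$
u_j=\phi_{j+1}-\phi_j,\qquad y_j=e^{u_j/2},\qquad V(\phi)=\sum_j(y_j^2-1).
$$
Since $\prod y_j=1$, we have $V\geq0$. For $\ve\in\{\pm1\}^h$ the static
energy on the half-line $x\geq0$ is
\begin{equation}\label{energy}
E_\ve[\phi]=\int_0^\infty\Big(\frac12|\phi'|^2+V(\phi)\Big)dx
+2\sum_j\ve_jy_j(0),\qquad \phi\in H^1((0,\infty),\mathfrak{h}).
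\end{equation}
The couplings of \cite{BP} are $A_j=-\ve_j$. The kinetic energy is
non-negative, so the ground state energy of the theory is
$E_0(\ve)=\inf E_\ve[\phi]$. A {\it static solution} is a field $\phi\in H^1$
satisfying
\begin{align}
\phi_j''&=y_{j-1}^2-y_j^2,\label{bulk}\\
\phi_j'(0)&=w_{j-1}-w_j,\qquad w_j=\ve_jy_j(0).\label{bc}
\end{align}

We write $E_-$ for the functional with all $\ve_j=-1$. The following
Bogomolny rearrangement is the analogue of the one for the sinh-Gordon model
in \cite{CDR}.

\begin{lem}\label{lembog}
One has $E_\ve=E_-+4\sum_{\ve_j=1}y_j(0)$ and
\begin{equation}\label{bog}
E_-[\phi]+2h=\int_0^\infty\Big(\frac12\sum_j(\phi_j'+y_{j-1}-y_j)^2
+\sum_j(y_jy_{j+1}-1)\Big)dx .
\end{equation}
The integrand is non-negative. Hence $E_0(\ve)\geq-2h$, and $E_0(\ve)$ is
non-decreasing in each $\ve_j$.
\end{lem}

{\it Proof.} Expand the square and use
$\sum\phi_j'(y_{j-1}-y_j)=2\sum y_j'$. The second sum in (\ref{bog}) is
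non-negative by the inequality of arithmetic and geometric means. $\Box$

\subsection{Soliton parametrization and singular solutions}

For $1\leq a\leq h-1$ let $\bar a=h-a$, $\theta_a=\pi a/h$ and
$m_a=2\sin\theta_a$. Consider the real $(h-1)$-dimensional space of vectors
$d\in\CC^{h-1}$ with $d_{\bar a}=\overline{d_a}$. The static multi-soliton tau
functions are
\begin{equation}\label{tau}
\tau_j(x)=\sum_{S\subset\{1,\ldots,h-1\}}\ \prod_{a\in S}
d_ae^{2ij\theta_a-m_ax}\prod_{\substack{a,b\in S\\ a<b}}I_{ab},\qquad
I_{ab}=\frac{\sin^2\frac12(\theta_a-\theta_b)}
{\sin^2\frac12(\theta_a+\theta_b)} .
\end{equation}
They are real and $h$-periodic in $j$, and they satisfy the Hirota equation
(see \cite{Ho} and \cite[(3.5), (4.6)]{BP})
\begin{equation}\label{hirota}
\tau_j(\tau_j''-\tau_j)=(\tau_j')^2-\tau_{j-1}\tau_{j+1}.
\end{equation}
Where all $\tau_j$ are positive we put $\phi_j=\log(\tau_j/\tau_{j-1})$ and
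$p_j=\tau_j'/\tau_j$. Then
\begin{equation}\label{pyphi}
y_j^2=\frac{\tau_{j-1}\tau_{j+1}}{\tau_j^2},\qquad p_j'=1-y_j^2,\qquad
\phi_j'=p_j-p_{j-1},
\end{equation}
so $\phi$ solves (\ref{bulk}). Translation by $x$ replaces $d$ with
$d(x)=(d_ae^{-m_ax})$. We write $t_j=\tau_j(0)$.

Let $\Sigma^\circ$ be the set of $d$ for which all $\tau_j$ are positive on
$[0,\infty)$. The first assertion of the next lemma is taken as an assumption
in \cite[\S3]{BP}. We prove the lemma in Section \ref{secbulk}.

\begin{lem}\label{lemparam}
The map $d\mapsto\phi(0)$ is a diffeomorphism $\Sigma^\circ\to\mathfrak{h}$,
and every $H^1$ solution of (\ref{bulk}) comes from a point of
$\Sigma^\circ$. This solution minimizes the integral in (\ref{energy}) among
fields with the same boundary value. The minimum $S$ is a proper function of
$\phi(0)$, and
$$
S=2\sum_jp_j(0),\qquad {\rm d}S=\sum_jp_j(0)\,{\rm d}u_j(0).
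$$
\end{lem}

Following \cite{BP}, call $d$ {\it admissible} if all $\tau_j$ are positive on
$(0,\infty)$ and the set $Z(d)=\{j:t_j=0\}$ contains no two adjacent nodes.
Let $\Sigma$ be the set of admissible points. Let $\Sigma_\ve\subset\Sigma$ be
the subset where $\ve_j=-1$ for all $j\in Z(d)$.

For $j\in Z(d)$, equation (\ref{hirota}) gives
$\tau_j'(0)=\sqrt{t_{j-1}t_{j+1}}>0$, so that $y_j\sim1/x$ as $x\to0$. It also
gives
\begin{equation}\label{zsing}
p_j-y_j=\frac{\tau_j''-\tau_j}{\tau_j'+\sqrt{\tau_{j-1}\tau_{j+1}}}\, .
\end{equation}
Therefore the limits
$$
z_j=\lim_{x\downarrow0}\,(p_j+\ve_jy_j),\qquad
E_\ve(d)=2\sum_jz_j=\lim_{x\downarrow0}E_\ve[\phi(x+\cdot)]
$$
exist and are continuous functions on $\Sigma_\ve$.

We call $d\in\Sigma_\ve$ a {\it solution} if all $z_j$ have a common value
$C$. Its energy is then $2hC$. A solution is {\it regular} if $Z(d)$ is empty,
and it is a {\it vacuum} if $E_\ve(d)=E_0(\ve)$. By (\ref{pyphi}) and Lemma
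\ref{lemparam}, the regular solutions are exactly the static solutions of
(\ref{bulk}), (\ref{bc}).

\subsection{Classification of static solutions}

The following family was found in \cite{Bo}. Let $1\leq k\leq h/2$,
$\theta=\theta_k$ and $\chi\in\RR$. Put $\rho_j=\sin(j\theta+\chi)$ and
$Y=e^{-m_kx}$, and define
\begin{equation}\label{pair}
(1+\sin\theta)\,\tau_j=(1-Y)\big(1+\sin\theta-(1-\sin\theta)Y\big)
+4Y\rho_j^2 .
\end{equation}
This is (\ref{tau}) with only $d_k$ and $d_{\bar k}$ present. Here
$d_k=-e^{2i\chi}/(1+\sin\theta)$ if $k<h/2$, and $d_k=-\cos2\chi$ if $k=h/2$.
We denote this point by $d^{k,\chi}$. It is admissible by (\ref{pair}). If no
$\rho_j$ vanishes, then
\begin{equation}\label{pairbc}
p_j(0)=\frac{\sin^2\theta}{\rho_j^2}-2\sin\theta,\qquad
\frac{\rho_{j-1}\rho_{j+1}}{\rho_j^2}=1-\frac{\sin^2\theta}{\rho_j^2}\, .
\end{equation}
In that case $d^{k,\chi}$ is a regular solution for the signs
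\begin{equation}\label{signs}
\ve_j=\sgn(\rho_{j-1}\rho_{j+1})
=(-1)^{\lfloor(j+1)k/h+\chi/\pi\rfloor-\lfloor(j-1)k/h+\chi/\pi\rfloor},
\end{equation}
and its energy is
$$
\CE_k=2h\Big(1-2\sin\frac{\pi k}{h}\Big).
$$
The pattern (\ref{signs}) consists of $k$ pairs of adjacent minus signs,
spread around the cycle as evenly as possible.

For a non-empty set $A\subset\{a:1\leq a<h/2\}$ let $\TT_A$ be the torus of
all $d$ supported on $A\cup\bar A$ with
\begin{equation}\label{torus}
|d_a|=\frac{2}{2+m_a}\prod_{b\in A\setminus\{a\}}\frac{m_a+m_b}{|m_a-m_b|}\, ,
\qquad a\in A.
\end{equation}
For $A=\{k\}$ this is the circle of points $d^{k,\chi}$. In general these are
the multi-soliton solutions of \cite{Bo}; see \cite[(4.18), (4.19)]{BP}.

\begin{te}\label{tetori}
If $|A|\geq2$, then no point of $\TT_A$ is admissible.
\end{te}

\begin{rem}
{\rm There is a second branch of solutions in \cite[(4.18)]{BP}. Its energy
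would be less than $-2h$, which Lemma \ref{lembog} forbids. Theorem
\ref{tetori} therefore proves the conjecture of \cite[\S4.4]{BP}, and it does
so without the restriction to non-overlapping charge sectors made there.}
\end{rem}

\begin{te}\label{teclass}
The static solutions of (\ref{bulk}), (\ref{bc}) are exactly the following:
\begin{enumerate}
\item $\phi=0$, with all $\ve_j$ equal and energy $2h\ve_0$;
\item the points $d^{k,\chi}$ for which no $\rho_j$ vanishes, with signs
(\ref{signs}) and energy $\CE_k$.
\end{enumerate}
\end{te}
These two theorems are proved in Sections \ref{sectori} and \ref{secclass}.

\subsection{Ground state energy}

Suppose that $\prod\ve_j=1$. Then $\ve_j=\omega_{j-1}\omega_j$ for some
$\omega\in\{\pm1\}^h$, which is unique up to an overall sign. We define the
{\it index} of $\ve$ by
$$
k(\ve)=\min\big(\#\{j:\omega_j=1\},\ \#\{j:\omega_j=-1\}\big).
$$
The pattern (\ref{signs}) has index $k$. Indeed one can take
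$\omega_j=\sgn(\rho_j\rho_{j+1})$, and $\rho$ changes sign $k$ times per
period. We also put $\CE_0=2h$.

\begin{te}\label{tebound}
If $\prod\ve_j=1$, then $E_\ve[\phi]\geq\CE_{k(\ve)}$ for all $\phi\in H^1$.
\end{te}
Section \ref{secbound} contains the proof.

\begin{cor}\label{corregular}
Every static solution is a global minimum of the energy. The infimum
$E_0(\ve)$ is attained in $H^1$ if and only if $\ve$ is constant or has the
form (\ref{signs}). The number of such boundary conditions is
$$
2+\sum_{0<k<h/2}\frac{h}{\gcd(h,k)}\, .
$$
\end{cor}

{\it Proof.} The first two claims follow from Theorems \ref{teclass},
\ref{tebound} and Lemma \ref{lembog}. For $k=h/2$ all the signs (\ref{signs})
are negative. For $k<h/2$ the values of $\chi$ at which some $\rho_j$ vanishes
cut $\RR/\pi\ZZ$ into $h/\gcd(h,k)$ arcs, and the pattern is constant on each
arc. Conversely the pattern determines $k$ and $\omega$. For $0<\chi<\pi$ it
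thus determines the integers $\lfloor jk/h+\chi/\pi\rfloor$, and hence the
arc. $\Box$

\subsection{Singular vacua}

The remaining boundary conditions have no regular solution, but they do have
a vacuum.

\begin{te}\label{teexist}
For every $\ve\in\{\pm1\}^h$ the function $E_\ve$ attains its minimum on
$\Sigma_\ve$. The minimum equals $E_0(\ve)$, and every point at which it is
attained is a solution.
\end{te}

We call a vacuum {\it exceptional} if it is neither $0$ nor one of the points
$d^{k,\chi}$. Together with Corollary \ref{corregular}, the next statement
lists all boundary conditions that have a non-exceptional vacuum.

\begin{prop}\label{propsing}
Suppose that $Z=\{j:\rho_j=0\}$ is not empty.
\begin{enumerate}
\item For $k<h/2$, the point $d^{k,\chi}$ is a vacuum for $\ve$ if and only if
$\ve_j=\sgn(\rho_{j-1}\rho_{j+1})$ whenever this product is non-zero, and each
node of $Z$ has at least one neighbour with a plus sign.
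\item For $k=h/2$, the point $d^{k,\chi}$ is a vacuum for $\ve$ if and only if
$\ve_j=-1$ for all $j\in Z$.
\end{enumerate}
In both cases $E_0(\ve)=\CE_k$.
\end{prop}
We prove Theorem \ref{teexist} in Section \ref{seccompact} and Proposition
\ref{propsing} in Section \ref{secsing}.

For $k<h/2$ the set $Z$ has $\gcd(h,k)\leq h/3$ elements. So only
$O(h^2\,3^{h/3})$ of the $2^h$ boundary conditions have a non-exceptional
vacuum. In large rank the exceptional case is the typical one.

\begin{ex}
{\rm For $r=2$ the patterns $(+++)$, $(---)$ and $(+--)$ have regular vacua
with energies $6$, $-6$ and $6-6\sqrt3$. The pattern $(++-)$ has a singular
vacuum with energy $6-6\sqrt3$. There are no exceptional patterns for
$r\leq3$. Up to symmetries of the cycle, the exceptional patterns for $r=4$
are $(---++)$ and $(-+-++)$, and those for $r=5$ are $(---+++)$ and
$(-+-+++)$. This agrees with \cite[Table 1]{BP}, which has two exceptional
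entries in each of these ranks.}
\end{ex}

\section{Part II: Proofs}

\subsection{Bulk solutions: Proof of Lemma \ref{lemparam}}\label{secbulk}

To first order in $d$ we have $t_j=1+\sum_ad_ae^{2ij\theta_a}$. Hence
$d\mapsto\phi(0)$ is a local diffeomorphism at $d=0$, and a neighbourhood of
$0$ lies in $\Sigma^\circ$.

\begin{lem}\label{lemlocal}
At every point $d^0\in\Sigma$ the map $d\mapsto[t_0:\ldots:t_{h-1}]$ is a
local diffeomorphism to $\RR{\rm P}^{h-1}$. Near $d^0$ the set $\Sigma$ is
given by the inequalities $t_j\geq0$, $j\in Z(d^0)$.
\end{lem}

{\it Proof.} Let $Z=Z(d^0)$, and let $\delta$ be a tangent vector at $d^0$
with $\delta t_j=ct_j$ for all $j$. Put $\eta_j=\delta\tau_j/\tau_j-c$. These
functions are analytic on $[0,\infty)$, because for $j\in Z$ the zero of
$\tau_j$ at $0$ is simple and $\delta t_j=0$. Linearizing (\ref{pyphi}) we get
$$
\eta_j''=-y_j^2\,(\Delta\eta)_j .
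$$
For $j\notin Z$ we have $\eta_j(0)=0$. For $j\in Z$ we have
$y_j^2\sim x^{-2}$, which forces $(\Delta\eta)_j(0)=0$. As $j\pm1\notin Z$,
again $\eta_j(0)=0$.

Multiply the equation by $(\Delta\eta)_j$, sum over $j$ and integrate by
parts. For $\delta\phi_j=\eta_j-\eta_{j-1}$ this gives
$$
\int_0^\infty\Big(|\delta\phi'|^2+\sum_jy_j^2(\Delta\eta)_j^2\Big)dx=0 .
$$
So $\delta\phi=0$. For large $x$ the point $d^0(x)$ is close to $0$, where
$d\mapsto\phi(0)$ is an immersion. Hence $\delta=0$.

The last claim holds because $\tau_j'(0)>0$ for $j\in Z$, and because
$\tau_j\to1$ as $x\to\infty$, locally uniformly in $d$. $\Box$

\medskip
Now we prove Lemma \ref{lemparam}. The integral in (\ref{energy}) is strictly
convex in $\phi$ and is at least $\int\sqrt{2V}\,|\phi'|\,dx$. Since $V$ is
bounded below by a positive constant outside the unit ball, the integral
controls $\sup|\phi|$. On bounded sets $V\geq{\rm const}\cdot|\phi|^2$, so it
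also controls the $H^1$ norm. Thus each boundary value has a unique minimizer,
this minimizer is the only $H^1$ solution of (\ref{bulk}) with that boundary
value, and $S$ is proper.

Let $\phi$ be such a solution. For large $x_0$ the value $\phi(x_0)$ is small.
By uniqueness, $\phi$ is given on $[x_0,\infty)$ by (\ref{tau}) for exactly
one $d$. Extend $\log\tau_j$ from $[x_0,\infty)$ to $[0,\infty)$ by the
equation $(\log\tau_j)''=1-y_j^2$. The extension is real analytic, so its
exponential is the function (\ref{tau}). Hence $d\in\Sigma^\circ$. The map
$\Sigma^\circ\to\mathfrak{h}$ is therefore bijective, and it is a
diffeomorphism by Lemma \ref{lemlocal}.

Along a decaying solution $\frac12|\phi'|^2=V$. This gives
$S=2\int V\,dx=2\sum p_j(0)$. Finally, the first variation formula gives
${\rm d}S=-\phi'(0)\cdot{\rm d}\phi(0)=\sum p_j(0)\,{\rm d}u_j(0)$. $\Box$

\subsection{Square root coordinates}\label{secchart}

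Fix $\ve$ and $d^0\in\Sigma_\ve$. Put $Z=Z(d^0)$ and
$\sigma_j^0=\sqrt{t_j(d^0)}$. For $\sigma\in\RR^h$ near $\sigma^0$, Lemma
\ref{lemlocal} gives a point $d(\sigma)\in\Sigma$ near $d^0$ with
$[t_0:\ldots:t_{h-1}]=[\sigma_0^2:\ldots:\sigma_{h-1}^2]$. The coordinates
$\sigma_j$ with $j\in Z$ may have either sign. Define
$$
w_j=\ve_j\frac{\sigma_{j-1}\sigma_{j+1}}{\sigma_j^2},\qquad
z_j=p_j(0)+w_j,\qquad E(\sigma)=2\sum_jz_j .
$$
These functions are homogeneous of degree zero. The {\it move at $j$} is the
operation that reverses the signs $\ve_{j-1}$ and $\ve_{j+1}$; it is allowed
when $\ve_j=-1$. These are the moves of Reeder's puzzle \cite{Re}.

\begin{lem}\label{lemchart}
The functions $z_j$ and $E$ extend smoothly to a neighbourhood of $\sigma^0$.
One has $E(\sigma)=E_{\ve'}(d(\sigma))$, where $\ve'$ is obtained from $\ve$
by the moves at those $j\in Z$ for which $\sigma_j<0$. With
$\partial_j=\partial/\partial\sigma_j$,
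\begin{equation}\label{grad}
\sigma_j\,\partial_jE=2(\Delta z)_j\qquad\mbox{for all }j,
\end{equation}
\begin{equation}\label{normal}
\partial_jE\big|_{\sigma_j=0}
=2\Big(\ve_{j-1}\frac{\sigma_{j-2}}{\sigma_{j-1}^2}
+\ve_{j+1}\frac{\sigma_{j+2}}{\sigma_{j+1}^2}\Big)\qquad\mbox{for }j\in Z.
\end{equation}
\end{lem}

{\it Proof.} For $j\notin Z$ the smoothness of $z_j$ is clear. For $j\in Z$ we
have $w_j=-y_j(0)$, and (\ref{zsing}) shows that $z_j$ is a smooth function of
$d$. The description of $\ve'$ is immediate from the formula for $w_j$.

Where no $\sigma_j$ vanishes we have $w_j=\pm e^{u_j/2}$ and
$u_j=2(\Delta\log|\sigma|)_j$. Lemma \ref{lemparam} then gives
${\rm d}E=\sum z_j\,{\rm d}u_j$, which is (\ref{grad}). The identity extends
by continuity. Since $d(\sigma)$ is even in $\sigma_j$, only the terms
$w_{j\pm1}$ contribute to $\partial_jE$ at $\sigma_j=0$. This gives
(\ref{normal}). $\Box$

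\subsection{Compactness: Proof of Theorem \ref{teexist}}\label{seccompact}

\begin{lem}\label{lemcompact}
For every $c$ the set $\{d\in\Sigma_\ve:E_\ve(d)\leq c\}$ is compact.
\end{lem}

{\it Proof.} Let $d$ belong to this set. Put $S(x)=2\sum p_j(x)$ and
$W(x)=2\sum y_j(x)$. By Lemma \ref{lembog} the function
$S(x)-W(x)=E_-[\phi(x+\cdot)]$ is non-increasing, so it is at most $c$. Also
$S'=-2V\leq2h-W^2/(2h)$. Thus $f=S-c$ satisfies $f'\leq2h-f^2/(2h)$ wherever
$f>0$. Compare $f$ with the solution $2h\coth(x-x_1)$ of the corresponding
equation and let $x_1\downarrow0$. We get
$$
S(x)\leq c+2h\coth x .
$$
By Lemma \ref{lemparam}, for each fixed $x>0$ the point $d(x)$ lies in a
compact subset of $\Sigma^\circ$ that depends only on $x$ and $c$.

Hence every sequence in our set has a convergent subsequence, and the tau
functions of the limit are positive on $(0,\infty)$. By (\ref{bog}) and
Fatou's lemma, the functions $y_jy_{j+1}$ of the limit are integrable near
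$0$. If $\tau_j$ has a zero of order $n\geq1$ at $0$, then
$y_j^2=1-(\log\tau_j)''\sim n/x^2$. So two adjacent $t_j$ cannot both vanish,
and the limit is admissible.

By Lemma \ref{lembog}, $y_j(0)$ stays bounded along the sequence when
$\ve_j=1$. At such a node $t_j\neq0$ in the limit. The limit therefore lies in
$\Sigma_\ve$, and its energy is at most $c$ by continuity. $\Box$

\medskip
It follows that $E_\ve$ has a minimum on $\Sigma_\ve$. This minimum is at most
$E_0(\ve)$, because $E_0(\ve)=\inf_{\Sigma^\circ}E_\ve$ by Lemma
\ref{lemparam}. It is at least $E_0(\ve)$, because $E_\ve(d)$ is a limit of
energies of $H^1$ fields.

Use the coordinates of Section \ref{secchart} at a point of minimum. For
$j\notin Z$ we have $\partial_jE=0$, and for $j\in Z$ we have $\sigma_j=0$. So
$\Delta z=0$ by (\ref{grad}), and all $z_j$ are equal. This proves Theorem
\ref{teexist}. $\Box$

\subsection{Intertwining difference operators}\label{secdiff}

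We work with sequences indexed by $j\in\ZZ$. Let $(Tf)_j=f_{j+1}$,
$(\Pi f)_j=(-1)^jf_j$ and $\Lambda=T-T^{-1}$. Put
$$
\zeta_a=ie^{-i\theta_a},\qquad \zeta_a'=-\zeta_a^{-1},\qquad
\nu_a=\zeta_a-\zeta_a^{-1}=2i\cos\theta_a .
$$
Then $\zeta_a+\zeta_a^{-1}=m_a$, $\zeta_a'/\zeta_a=e^{2i\theta_a}$ and
$\zeta_{\bar a}=\overline{\zeta_a}$. The numbers $\nu_a$ are distinct, and
$\nu_{\bar a}=-\nu_a$.

Fix $d\neq0$. Let $N=\{a:d_a\neq0\}$, $n=|N|$ and
$M=\sum_{a\in N}\sin\theta_a$. For $a\in N$ define $c_a\neq0$ and $f_a$ by
\begin{equation}\label{cd}
d_a=c_a\prod_{b\in N\setminus\{a\}}\frac{\zeta_a'-\zeta_b}{\zeta_a-\zeta_b}\, ,
\qquad
f_a(j,x)=\zeta_a^{\,j}e^{m_ax/2}+c_a(\zeta_a')^je^{-m_ax/2}.
\end{equation}
Consider the Casoratian $K_j(x)=\det[f_a(j+l,x)]_{a\in N,\,0\leq l<n}$. Expand
it into Vandermonde determinants, and use $\prod_{a\in N}\zeta_a=1$ and
$$
I_{ab}=\frac{(\zeta_a-\zeta_b)(\zeta_a'-\zeta_b')}
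{(\zeta_a-\zeta_b')(\zeta_a'-\zeta_b)}\, .
$$
The result is $K_j(x)={\rm const}\cdot e^{Mx}\tau_j(x)$, with a non-zero
constant that depends only on $N$.

Let $\CV$ be the span of the sequences $f_a(\cdot,0)$. Since
$\Lambda f_a=\nu_af_a$ and $T^hf_a=\zeta_a^hf_a$, the space $\CV$ is invariant
under $\Lambda$ and $T^h$. From here to the end of Section \ref{secclass},
$p_j$ and $y_j^2$ denote the values at $x=0$.

\begin{lem}\label{lemD}
Suppose that no $t_j$ vanishes. Then the monic difference operator of order
$n$ with kernel $\CV$ has $h$-periodic coefficients and has the form
\begin{equation}\label{D}
D=T^n-(p_j+M)T^{n-1}+\ldots,
\end{equation}
with constant term $(-1)^nt_{j+1}/t_j$. It satisfies
\begin{equation}\label{L}
D\Lambda=LD,\qquad L=T+(p_{j+1}-p_j)-y_j^2\,T^{-1}.
\end{equation}
\end{lem}

{\it Proof.} By Cramer's rule the constant term is $(-1)^nK_{j+1}/K_j$. The
coefficient of $T^{n-1}$ is $-K_j^+/K_j$, where $K_j^+$ is obtained from $K_j$
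by replacing $l=n-1$ with $l=n$. We have
$\partial_xf_a=Tf_a-\frac12\nu_af_a$ and $\sum_{a\in N}\nu_a=0$. Hence
$K_j^+=\partial_xK_j$, which gives (\ref{D}). Periodicity follows from
$T^h\CV=\CV$.

With the stated $L$, the coefficients of $T^{n+1}$, $T^n$ and $T^{-1}$ in
$D\Lambda-LD$ vanish. What remains is an operator of order less than $n$ that
kills $\CV$. It is zero because $K_j\neq0$. $\Box$

\begin{lem}\label{lemsym}
Let $N=A\cup\bar A$ with $A\subset\{a<h/2\}$. The space $(T-1)\CV$ is
invariant under $\Pi$ if and only if $d\in\TT_A$.
\end{lem}

{\it Proof.} This space has the basis
\begin{equation}\label{ga}
g_a=\frac{(T-1)f_a}{\zeta_a-1}=\zeta_a^{\,j}+c_a^*(\zeta_a')^j,\qquad
c_a^*=c_a\frac{\zeta_a'-1}{\zeta_a-1}\, .
\end{equation}
Since $\Pi\Lambda=-\Lambda\Pi$, invariance means that $\Pi g_a$ is
proportional to $g_{\bar a}$ for every $a$. Now
$\Pi g_a=(\zeta'_{\bar a})^j+c_a^*\zeta_{\bar a}^{\,j}$. So the condition is
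$c_a^*c_{\bar a}^*=|c_a^*|^2=1$, that is, $|c_a|^2=(2-m_a)/(2+m_a)$.

In the product (\ref{cd}), the factor with $b=\bar a$ has modulus
$2/\sqrt{4-m_a^2}$. Any other pair $b,\bar b$ contributes the modulus
$(m_a+m_b)/|m_a-m_b|$. This gives (\ref{torus}). $\Box$

\subsection{Multi-soliton tori: Proof of Theorem \ref{tetori}}\label{sectori}

\begin{lem}\label{lemtorus}
The following statements hold on $\TT_A$.
\begin{enumerate}
\item Each $t_j$ is non-negative and is not identically zero.
\item If $|A|\geq2$, there is a point with $t_0=t_1=0$.
\item Every point of $\TT_A\cap\Sigma^\circ$ is a solution for some $\ve$,
with $C=1-M$.
\end{enumerate}
\end{lem}

{\it Proof.} For $a\in A$ write $\zeta_a=e^{i\vartheta_a}$ and
$c_a^*=e^{2i\chi_a}$. The angles $\chi_a$ parametrize $\TT_A$. Let
$\alpha_a(j)$ be $\cos(j\vartheta_a-\chi_a)$ for even $j$ and $0$ for odd $j$.
Let $\beta_a(j)$ be $\sin(j\vartheta_a-\chi_a)$ for odd $j$ and $0$ for even
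$j$. Then
$$
g_a=2e^{i\chi_a}(\alpha_a+i\beta_a),\qquad g_{\bar a}=\overline{g_a},\qquad
\Lambda\alpha_a=-2\sin\vartheta_a\,\beta_a,\qquad
\Lambda\beta_a=2\sin\vartheta_a\,\alpha_a,
$$
and $\sin\vartheta_a\neq0$. Define
$F_j=\det[\alpha_a(j+2l)]_{a\in A,\,0\leq l<|A|}$ for even $j$. For odd $j$
define $F_j$ in the same way with $\beta_a$ in place of $\alpha_a$.

We have $\nu_af_a=\Lambda f_a=(\zeta_a-1)(1+T^{-1})g_a$. So, up to a non-zero
factor independent of the $\chi_a$, the number $t_j$ is the Casoratian of the
sequences $(1+T^{-1})\alpha_a$ and $(1+T^{-1})\beta_a$, $a\in A$.

Let $j$ be even. For each $l$, subtract the column with argument $j+2l$ from
the column with argument $j+2l+1$. In the row of $(1+T^{-1})g$ the new entry
is $(\Lambda g)(j+2l)$. This is $0$ for $g=\alpha_a$, and it is
$2\sin\vartheta_a\,\alpha_a(j+2l)$ for $g=\beta_a$. The matrix is now block
triangular, and both diagonal blocks have determinants proportional to $F_j$.
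For odd $j$ the roles of $\alpha$ and $\beta$ are exchanged. In both cases
\begin{equation}\label{square}
t_j=\kappa_jF_j^2,
\end{equation}
where $\kappa_j$ is constant on $\TT_A$. The mean of $t_j$ over $\TT_A$ is the
sum of the terms of (\ref{tau}) with $S=\bar S$, and these terms are
non-negative and include $1$. Hence $\kappa_j>0$ and $F_j\not\equiv0$. This
proves the first claim.

For the second claim take $\chi_a=\vartheta_a$. Then $\beta_a(1)=0$ and
$\alpha_a(0)=\alpha_a(2)$ for all $a$. So $F_1=0$, and $F_0=0$ if $|A|\geq2$.

For the third claim, note that the Casoratian of $(T-1)\CV$ is a non-zero
multiple of $F_jF_{j+1}$. It does not vanish on $\Sigma^\circ$, by
(\ref{square}). Let $D_0$ be the monic operator of order $n$ with kernel
$(T-1)\CV$. By Lemma \ref{lemsym} it commutes with $\Pi$, so it contains only
even powers of $T$. The operator $D_0(T-1)$ kills $\CV$, and therefore
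$$
D_0(T-1)=(T-w_{j+1})D
$$
for some sequence $w$. Comparison of the constant terms shows that $w_j\neq0$.
Comparison of the coefficients of $T^n$ gives $p_j+w_j=1-M$.

Apply both sides to the constant sequence $1$, which is not in $\CV$. The
sequence $v=D1$ is non-zero and satisfies $v_{j+1}=w_{j+1}v_j$. Also
$Lv=D\Lambda1=0$, which by (\ref{L}) reads
$w_{j+1}+p_{j+1}-p_j=y_j^2/w_j$. The left side equals $w_j$. Thus
$w_j=\pm y_j$, and $d$ is a solution with $\ve_j=\sgn w_j$. $\Box$

\medskip
Put $\Omega=\TT_A\cap\Sigma$. By Lemma \ref{lemlocal} and the first claim of
Lemma \ref{lemtorus}, the set $\Omega$ is open in $\TT_A$, and
$\Omega\cap\Sigma^\circ$ is dense in $\Omega$. On this dense subset the third
claim gives $E_-\leq E_\ve=2h(1-M)\leq2h$. By continuity $E_-\leq2h$ on all of
$\Omega$. Hence $\Omega$ is the intersection of $\TT_A$ with the set
$\{d\in\Sigma:E_-(d)\leq2h\}$, which is compact by Lemma \ref{lemcompact}.

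So $\Omega$ is both open and closed in the connected set $\TT_A$. If
$|A|\geq2$, the second claim shows that $\Omega\neq\TT_A$. Therefore $\Omega$
is empty. $\Box$

\subsection{Reduction to the Volterra operator: Proof of Theorem \ref{teclass}}
\label{secclass}

Let $d\in\Sigma^\circ$ be a solution, so that $p_j+w_j=C$ with
$w_j=\ve_jy_j$. By Lemma \ref{lembog} we have $C\geq-1$. If $d=0$, then
$\ve_j=C$ for all $j$, which is the first case of the theorem. Assume from now
on that $d\neq0$.

The boundary condition says that the operator (\ref{L}) factorizes:
$$
L=(1+w_jT^{-1})(T-w_{j+1}).
$$
The opposite product is $\widetilde L=T-w_jw_{j+1}T^{-1}$. Hence
\begin{equation}\label{Dplus}
D^+=(T-w_{j+1})D=T^{n+1}-(C+M)T^n+\ldots
\end{equation}
satisfies $D^+\Lambda=\widetilde LD^+$.

Write $D^+\lambda^j=\lambda^jR_j(\lambda)$. The polynomials $R_j$ are monic of
degree $n+1$ and $h$-periodic in $j$, and $R_j(0)\neq0$. The intertwining
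relation becomes
\begin{equation}\label{rec}
\lambda^2R_{j+1}-(\lambda^2-1)R_j-w_jw_{j+1}R_{j-1}=0 .
\end{equation}
The Casoratian of two solutions of (\ref{rec}) is multiplied by
$(-\lambda^{-2})^h$ over one period. So any two periodic solutions are
proportional over $\CC(\lambda)$. The recursion involves only $\lambda^2$, and
therefore the even and the odd part of $R_j$ are both periodic solutions. It
follows that
$$
R_j(\lambda)=G(\lambda)\,Q_j(\lambda^2),
$$
where $G$ and $Q_j$ are monic polynomials and $G$ does not depend on $j$. In
other words $D^+=D_0\,G(T)$, where $D_0$ contains only even powers of $T$.

We claim that $G$ divides $\lambda^2-1$. If $D^+f=0$, then
$D\Lambda f=LDf=(1+w_jT^{-1})D^+f=0$, so $\Lambda f\in\CV$. Hence
$\Lambda\ker G(T)$ is a $T$-invariant subspace of $\CV$. If it were non-zero,
it would contain a pure exponential $\lambda^j$. This would be an eigenvector
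of $\Lambda$ in $\CV$, and so a multiple of some $f_a$, which is impossible
because $c_a\neq0$. Thus $\ker G(T)\subset\ker\Lambda$, and the claim follows.

Let $\kappa$ be the sum of the roots of $G$. By (\ref{Dplus}),
$$
C=\kappa-M,\qquad \deg G\equiv n+1\pmod 2 .
$$

Suppose that $n$ is odd. Then $h/2\in N$, and $G$ is $1$ or $\lambda^2-1$, so
$\kappa=0$. The inequality $C\geq-1$ gives $M\leq1$, which forces
$N=\{h/2\}$. Thus $\tau_j=1+(-1)^jd_{h/2}\,e^{-2x}$ with $|d_{h/2}|<1$. This
is a point $d^{h/2,\chi}$, and $C=-1$.

Suppose that $n$ is even. Then $G=\lambda-\kappa$ with $\kappa=\pm1$. Since
$M>0$ and $C\geq-1$, we have $\kappa=1$. The space $(T-1)\CV$ has dimension
$n$ and lies in $\ker D_0$, so it equals $\ker D_0$ and is invariant under
$\Pi$. By Lemma \ref{lemsym}, $d\in\TT_A$ for some $A$. By Theorem
\ref{tetori}, $A=\{k\}$. Thus $d=d^{k,\chi}$ and $C=1-2\sin\theta_k$.

In both cases the signs are determined by $w_j=C-p_j$, and by (\ref{pairbc})
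they are given by (\ref{signs}). The converse was checked in Part I. $\Box$

\subsection{A flow on the set of minima: Proof of Theorem \ref{tebound}}
\label{secbound}

We use the coordinates of Section \ref{secchart} near a point
$d^0\in\Sigma_\ve$. Put
$$
e_j=z_j-z_{j-1},\qquad b_j=w_{j-1}w_j,\qquad \ell_j=w_j(\Delta z)_j,
$$
$$
\gamma_j=b_j-1-\frac12e_j^2-\frac12(\ell_{j-1}+\ell_j).
$$

\begin{lem}\label{lemcons}
Where no $\sigma_j$ vanishes, one has $\sum\gamma_j=0$ and
$\sum e_j\gamma_j=-\frac13\sum e_j^3$.
\end{lem}

{\it Proof.} The quantities
$$
\frac12\sum_j(\phi_j')^2-\sum_j(y_j^2-1),\qquad
\sum_j\phi_j'\Big(\frac13(\phi_j')^2-y_j^2-y_{j-1}^2\Big)
$$
are conserved by (\ref{bulk}). They tend to $0$ at infinity, so they vanish.
At $x=0$ substitute $y_j^2=w_j^2$ and $\phi_j'=e_j-(w_j-w_{j-1})$. In the
second quantity the terms without $e$ add up to
$\frac23\sum(w_j^3-w_{j-1}^3)=0$. After summation by parts we obtain
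$$
\sum_jb_j-h=\frac12\sum_je_j^2+\sum_j\ell_j,\qquad
2\sum_je_jb_j=\frac13\sum_je_j^3+\sum_j\ell_j(e_j+e_{j+1}).
$$
Together with $\sum e_j=0$, these give the two claims. $\Box$

\medskip
Choose a node $j_0\notin Z$. Define a vector field $X$ by
$$
X(\sigma_j)=\xi_j\sigma_j,\qquad \xi_{j_0}=0,\qquad \xi_j-\xi_{j-1}=\gamma_j .
$$
The definition is consistent because $\sum\gamma_j=0$. At regular solutions
$X$ induces the Volterra flow on the variables $b_j$.

\begin{lem}\label{lemX}
The field $X$ extends smoothly to a neighbourhood of $\sigma^0$, and
\begin{equation}\label{XE}
X(E)=\frac23\sum_je_j^3 .
\end{equation}
If ${\rm d}E=0$ at $\sigma^0$, then at this point
\begin{equation}\label{Xsigma}
X(\sigma_j)=\ve_{j-1}\ve_j\,\frac{\sigma_{j-2}\,\sigma_{j+1}}{\sigma_{j-1}}\, ,
\qquad j\in Z.
\end{equation}
\end{lem}

{\it Proof.} Only $\gamma_j$ and $\gamma_{j+1}$ with $j\in Z$ can be singular.
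Up to smooth terms their sum is
$$
b_j+b_{j+1}-\ell_j=w_j\,\big(2z_j-p_{j-1}(0)-p_{j+1}(0)\big).
$$
The bracket is a smooth function of $d$, so it is even in $\sigma_j$. When
$\sigma_j=0$ we have $w_{j\pm1}=0$. The bracket then equals $-(\Delta z)_j$,
which vanishes by (\ref{grad}). It is therefore divisible by $\sigma_j^2$, and
$\gamma_j+\gamma_{j+1}$ is smooth. Hence $\xi_i$ is smooth for all
$i\notin Z$.

For $j\in Z$ we have $X(\sigma_j)=\sigma_j\xi_{j-1}+\sigma_j\gamma_j$. By
(\ref{grad}) this equals
$$
\ve_{j-1}\ve_j\frac{\sigma_{j-2}\sigma_{j+1}}{\sigma_{j-1}}
-\frac14\,\ve_j\,\sigma_{j-1}\sigma_{j+1}\,\partial_jE
+\sigma_j\cdot(\mbox{a smooth function}).
$$
This proves smoothness and (\ref{Xsigma}). Finally (\ref{grad}) gives
$X(E)=2\sum\xi_j(\Delta z)_j=-2\sum e_j\gamma_j$, and (\ref{XE}) follows from
Lemma \ref{lemcons}. $\Box$

\medskip
Now we prove the theorem. For index $h/2$ it follows from Lemma \ref{lembog},
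so let $0\leq k<h/2$. Let $E_*$ be the least value of $E_0(\ve)$ over the
patterns of index $k$. Choose such a pattern $\ve$ with $E_0(\ve)=E_*$. By
Theorem \ref{teexist} it has a vacuum $d^0$.

A move at $j$ reverses $\omega_{j-1}$ and $\omega_j$, and these two signs are
opposite. So moves preserve the index. By Lemma \ref{lemchart} we have
$E\geq E_*$ on a full neighbourhood of $\sigma^0$. In particular ${\rm d}E=0$
at $\sigma^0$.

Suppose that $j$ and $j-2$ both belong to $Z$. Then (\ref{normal}) shows that
$j+2\in Z$. By induction $Z$ contains every second node, and $h$ is even. The
pairs $(\omega_{i-1},\omega_i)$, $i\in Z$, then consist of opposite signs and
cover the cycle. This means that the index is $h/2$, a contradiction. Thus
$\sigma^0_{j-2}\neq0$ for all $j\in Z$. By (\ref{Xsigma}), $X(\sigma_j)\neq0$
at $\sigma^0$ for all $j\in Z$.

By (\ref{grad}) and $\sum e_j=0$, we have $|e|\leq{\rm const}\cdot|{\rm d}E|$.
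The function $E-E_*$ is smooth and non-negative, so
$|{\rm d}E|^2\leq{\rm const}\cdot(E-E_*)$ near $\sigma^0$. Now (\ref{XE})
gives
$$
|X(E)|\leq{\rm const}\cdot(E-E_*).
$$
By Gronwall's inequality, $E=E_*$ along the trajectory of $X$ through
$\sigma^0$. For small non-zero times no coordinate $\sigma_j$ vanishes on this
trajectory.

We have found a field in $H^1$ that minimizes $E_{\ve'}$ for a pattern $\ve'$
of index $k$. It is a static solution with energy $E_*$. By Theorem
\ref{teclass}, a static solution whose signs have index $k<h/2$ has energy
$\CE_k$. Hence $E_*=\CE_k$. $\Box$

\subsection{Singular one-pair vacua: Proof of Proposition \ref{propsing}}
\label{secsing}

Let $d=d^{k,\chi}$, and suppose first that $k=h/2$. Then $Z$ consists of every
second node, and $y_j(0)=0$ at the other nodes. So $E_\ve(d)=E_-(d)$ whenever
$d\in\Sigma_\ve$. By continuity in $\chi$ this value is $-2h$. The second
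claim now follows from Lemma \ref{lembog} and Theorem \ref{teexist}.

Let $k<h/2$. The nodes of $Z$ are at distance at least $3$ from one another.
At a neighbour $i$ of $Z$ we have $y_i(0)=0$, and (\ref{pairbc}) gives
$z_i=p_i(0)=1-2\sin\theta$ for either value of $\ve_i$. By (\ref{pairbc}) and
(\ref{grad}), $d$ is therefore a solution if and only if
$\ve_j=\sgn(\rho_{j-1}\rho_{j+1})$ at all nodes that are not neighbours of
$Z$. Its energy is then $\CE_k$. Assume that this condition holds.

If both neighbours of some $j\in Z$ carry minus signs, then $\partial_jE<0$ by
(\ref{normal}). So $d$ is not a vacuum.

Otherwise change plus signs to minus signs until each $j\in Z$ has neighbours
of opposite signs. Call the resulting pattern $\ve'$. For $j\in Z$ we have
$\rho_{j+2}=-\rho_{j-2}\neq0$. Hence
$\ve'_i=\sgn(\rho'_{i-1}\rho'_{i+1})$ for all $i$, where $\rho'$ is obtained
from $\rho$ by replacing its zeros with non-zero numbers of suitable signs.
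Since $\rho_{j+1}=-\rho_{j-1}$ for $j\in Z$, the sequence $\rho'$ changes sign
$k$ times per period. So $\ve'$ has index $k$. By Lemma \ref{lembog} and
Theorem \ref{tebound},
$$
E_0(\ve)\geq E_0(\ve')\geq\CE_k=E_\ve(d),
$$
and $d$ is a vacuum. $\Box$

\end{document}
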